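\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bp}{\noindent {\bf Proof.} }
\newcommand{\ep}{$\ \ \ \Box$ \medskip}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large \bf Fractional Zaslavsky Maps with Infinitely Many\\[2mm]
Positive Lyapunov Exponents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kicked equations with derivatives of non-integer order lead to fractional
Zaslavsky maps. Simulations have suggested that their chaos is of a new kind.
We prove this in a precise form. For every non-integer order and every
sufficiently large kick amplitude, one and the same map has orbits with exactly
$k$ positive Lyapunov exponents for each $k=1,2,\dots$, and orbits with
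infinitely many. For each of these types, the Hausdorff dimension of the set of
initial momenta tends to one as the amplitude grows. The global attractor has
infinite topological dimension. For integer order, at most one exponent is
positive and the attractor lies in a surface. The proof rests on a
renormalization that reproduces the power-law memory on longer and longer time
scales.
\end{abstract}

\section{Introduction}

A system driven by short periodic pulses can be integrated from one pulse to the
next, and its motion is then given by a map. For the damped rotator this is the
Zaslavsky map \cite{Z}. It is two-dimensional and contracts area, so at most one
of its Lyapunov exponents is positive.

If the equation of motion contains derivatives of non-integer order, the map
acquires a power-law memory \cite{TZ}. Tarasov \cite{T} presented three
fractional Zaslavsky maps, two of which are equivalent to kicked fractional
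equations. He concluded from simulations that such maps have chaotic motions and
attractors of a new type. Numerical studies are reported in \cite{ET,TE}. Later
analytical work gave equations for asymptotic cycles \cite{E1,EH} and stability
conditions for fixed points \cite{E2}. Lyapunov exponents of fractional systems
have been studied mostly by computation (see, for example, \cite{Danca}). We know
of no earlier proof that a fractional Zaslavsky map has even two positive
exponents.

In this paper we prove that the number of positive exponents takes all the values
$1,2,\dots,\infty$, and that the global attractor contains balls of every
dimension. This holds for the three fractional Zaslavsky maps of \cite{T} and for
their undamped versions, for all non-integer orders in the range of \cite{T} and
all sufficiently large amplitudes. An infinite-dimensional phase space alone does
not produce this effect. Smooth equations with a finite delay can have many
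positive exponents \cite{Farmer}, but on a compact invariant set their number and
the dimension are finite \cite{MP,Ruelle}.

The proof uses several known ideas. Orbits with a prescribed itinerary at large
amplitude go back to the anti-integrable limit \cite{AA}. Persistent tangencies
in the standard map were found in \cite{Duarte}. In finite dimension, tangencies
are known to create saddles with different numbers of unstable directions
\cite{GST,BDP}. Our step-by-step tuning is a covering argument of the kind used
for blenders \cite{BD,BR}. Renormalization by repeated Schur complements is
familiar in spectral theory \cite{BFS}. The new point is that a power-law memory
survives this renormalization together with the freedom needed to repeat it. Each
repetition adds one unstable direction, while the parameters of the map stay
fixed.

In Sec.~2, we recall the maps and state the main theorem. In Sec.~3, we collect
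facts on linear equations with power-law memory. In Sec.~4, the renormalization
is constructed. In Sec.~5, it is applied to the nonlinear map and the main
theorem is proved. In Sec.~6, we treat the attractor. Sec.~7 contains the
conclusion.

\section{Fractional Zaslavsky maps}

\subsection{The maps and examples}

We take the period of the kicks equal to one and consider the map
\be\label{map}
p_{n+1}=\rho\,p_n+K\sin x_n,\qquad
x_n=h_n+\sum_{m=1}^{n}W_{n-m}\,p_m \qquad (n\ge1),
\ee
\be\label{W}
W_m=\frac1{\Gamma(\nu)}\int_0^1e^{-qy}(m+y)^{\nu-1}\,dy .
\ee
Here $0<\nu<1$, $-1<\rho\le1$, $q\in\mathbb R$, and $h_n$ is a given sequence. An
orbit is determined by $p_1$, or equivalently by $x_1=h_1+W_0p_1$. The integer
case $\nu=1$ gives the Zaslavsky map, and for $\rho=1$ the standard map.

\medskip
{\bf Example 1.} Let $\nu=\alpha-1$, $q=0$, $\rho=-b$, $K=-Z$ and
$h_n=Cn^{\alpha-2}/\Gamma(\alpha-1)$. Then (\ref{map}) is the fractional
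Zaslavsky map of \cite[Sec.~3.2]{T}. For $\rho=1$ it is the fractional standard
map.

{\bf Example 2.} Let $\nu=\alpha-1$, $q\le 0$, $\rho=e^q$, $K=e^qK_0$ and $h=0$.
By \cite[Theorem 2]{T}, this is the map of the Riemann--Liouville equation
\[
{}_0D_t^\alpha x-q\,{}_0D_t^{\alpha-1}x=K_0\sin x\sum_{n\ge0}\delta(t-n),
\qquad 1<\alpha<2 .
\]

{\bf Example 3.} Take the same parameters with $\nu=1-\beta$. By
\cite[Theorems 3 and 5]{T}, this is the map of the Caputo equation
\[
\ddot X-q\dot X=K_0\sin\bigl({}_0^CD_t^\beta X\bigr)\sum_{n\ge0}\delta(t-n),
\qquad 0<\beta<1,
\]
written for the phases $x_n=({}_0^CD_t^\beta X)(n)$.

\subsection{An equation with summable memory}

\begin{theorem}\label{kernel}
The map (\ref{map}) is equivalent to the equation
\be\label{main}
x_{n+1}+\sum_{m=1}^na_{n-m}x_m=\kappa\sin x_n+f_n\qquad(n\ge1).
\ee
Here $\kappa=KW_0$, the sequences $a_j$ and $f_n$ do not depend on $K$ or on the
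orbit, and
\be\label{tail}
a_j\sim a_\infty j^{-\gamma}\quad(j\to\infty),\qquad a_\infty\ne0,\quad\gamma>1 .
\ee
The exponent is $\gamma=1+\nu$ for $\rho<1$, and $\gamma=2+\nu$ for $\rho=1$.
\end{theorem}

\bp
Put $W(z)=\sum_{m\ge0} W_mz^m$ and
\[
a(z)=1+\sum_{j\ge0}a_jz^{j+1}=\frac{W_0(1-\rho z)}{W(z)} .
\]
For the formal series $x(z)=\sum_{n\ge1}x_nz^n$ and $h(z)=\sum_{n\ge1}h_nz^n$,
Eq.~(\ref{map}) reads
\be\label{gf}
a(z)\,(x(z)-h(z))=W_0p_1z+\kappa z\sum_{n\ge1}z^n\sin x_n .
\ee
This is (\ref{main}). Writing $(m+y)^{\nu-1}$ as a Laplace integral, we get
\[
W(z)=\frac1{\Gamma(\nu)\Gamma(1-\nu)}\int_0^\infty
\frac{t^{-\nu}w(t)\,dt}{1-ze^{-t}},\qquad w(t)=\int_0^1e^{-(q+t)y}dy .
\]
So $W$ is analytic in $\mathbb C\setminus[1,\infty)$. It has no zeros there,
because ${\rm Im}\,W$ has the sign of ${\rm Im}\,z$ and $W>0$ on $(-\infty,1)$.

Let $z=e^{-s}$ with $s\to0$, $|\arg s|\le 4\pi/5$. For $t\le1$ we have
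$(1-ze^{-t})^{-1}=(s+t)^{-1}+O(1)$ and $w(t)=w(0)+O(t)$. Hence
$W(z)=w(0)s^{-\nu}+O(1)$, and $a(z)$ is asymptotic to a nonzero multiple of
$(1-z)^{\gamma-1}$.

Now (\ref{tail}) follows from the transfer theorem \cite{FO}: if a function is
analytic in $\{|z|<R,\ z\ne1,\ |\arg(z-1)|>\pi/4\}$ for some $R>1$, and is
asymptotic there to $(1-z)^\sigma$ as $z\to1$, with $\sigma\notin\mathbb Z$, then
its Taylor coefficients are asymptotic to $n^{-\sigma-1}/\Gamma(-\sigma)$.
\ep

\subsection{Lyapunov exponents}

The state of a system with memory is its whole history. A perturbation of the
state is produced by finitely many small additional impulses, that is, by a
change of $x_1$ and of finitely many $f_n$. The linear response $\xi$ satisfies
$(\mathcal H\xi)_n=0$ for all large $n$, where
\be\label{var}
(\mathcal H\xi)_n=\xi_{n+1}+\sum_{m=1}^na_{n-m}\xi_m-\kappa\cos(x_n)\,\xi_n .
\ee
Conversely, every such $\xi$ is a response.

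Let $H$ be any Hessenberg matrix, which means $H_{nm}=0$ for $m>n+1$. A sequence
$\xi$ with $(H\xi)_n=0$ for all large $n$ is called a {\it mode} of $H$. The size
of its history is $[\xi]_n=\max_{m\le n}|\xi_m|$. A sequence is {\it of class}
$\lambda>0$ if, for some $C$ and $n_0$,
\be\label{class}
C^{-1}e^{\lambda(n-m)}\le\frac{[\xi]_n}{[\xi]_m}\le Ce^{2\lambda(n-m)}
\qquad(n\ge m\ge n_0).
\ee
Its lower and upper Lyapunov exponents then lie in $[\lambda,2\lambda]$, and the
growth is uniform in time. A finite set of modes is {\it complete} if every $u$
with $Hu$ bounded is a linear combination of these modes plus a bounded sequence.

\begin{theorem}\label{hyper}
Let the kernel satisfy (\ref{tail}), and let $0<\eta<1$. There is $\kappa_0$ such
that the following holds for every $|\kappa|\ge\kappa_0$, every sequence $f_n$
and every $k\in\{1,2,\dots,\infty\}$.

Each interval of length $\eta$ contains a set $S_k$ of Hausdorff dimension at
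least $1-\eta$ with this property. For $x_1\in S_k$, the matrix $\mathcal H$ has
$k$ modes $\xi^1,\xi^2,\dots$ of classes $\lambda_1,\lambda_2,\dots$, where
\[
\lambda_1=\tfrac23\ln|\kappa|,\qquad 0<\lambda_{j+1}\le\lambda_j/4 .
\]
For finite $k$ these modes form a complete set.
\end{theorem}

The intervals $[\lambda_j,2\lambda_j]$ are disjoint. In this sense the orbit has
exactly $k$ positive Lyapunov exponents, all different. By Theorem~\ref{kernel},
the result applies to Examples 1--3. It also applies to the fractional difference
kernel $a(z)=(1-z)^\alpha$ of any non-integer order $\alpha>0$. The proof
occupies Secs.~3--5.

\section{Linear equations with power-law memory}

\subsection{Matrices with power-law decay}

Put $\jb n=1+|n|$. As in \cite{Jaffard}, we use the norm
\[
\|X\|=\sup_{n,m}\jb{n-m}^\gamma|X_{nm}| .
\]
Since $\sum_r\jb{n-r}^{-\gamma}\jb{r-m}^{-\gamma}\le C\jb{n-m}^{-\gamma}$, we have
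$\|XY\|\le C\|X\|\,\|Y\|$, and Neumann series can be used. We write $u\asymp v$
if $u/v$ lies between two positive constants. We denote the unit vectors by $e_n$
and the vector of ones by $\mathbf 1$.

The far memory of $X$ is described by the bounded matrix
\[
(\partial X)_{nm}=(n-m)_+^\gamma X_{nm}.
\]
For families of matrices, $X\approx Y$ means that the entries of $X-Y$ are
bounded and tend to zero as $n-m\to+\infty$, uniformly in $m$ and over the
family. This relation is preserved under multiplication, on either side, by a
family of bounded norm. The next lemma is a matrix form of the ``one large jump''
principle for convolutions \cite{CNW}.

\begin{lemma}\label{leib}
For families of bounded norm, $\partial(XY)\approx(\partial X)Y+X\,\partial Y$.
If $X^{-1}$ also has bounded norm, then
$\partial(X^{-1})\approx-X^{-1}(\partial X)X^{-1}$.
\end{lemma}

\bp
Let $d=n-m>0$. The difference of the two sides has the entries
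\[
\sum_rX_{nr}Y_{rm}\bigl(d^\gamma-(n-r)_+^\gamma-(r-m)_+^\gamma\bigr).
\]
For fixed $L$, the terms with $|r-m|\le L$ or $|n-r|\le L$ give $O(1/d)$. Each
other term is at most $C(\jb{n-r}^{-\gamma}+\jb{r-m}^{-\gamma})$, so together
they give $O(L^{1-\gamma})$. Let $d\to\infty$ and then $L\to\infty$. For the
second statement take $Y=X^{-1}$.
\ep

Let $T$ be the lower triangular matrix with $T_{nm}=t_{n-m}$, where
$t_j=(j+1)^{-\gamma}$. Write $(T^{-1})_{nm}=g_{n-m}$ and $\zeta=\sum_{j\ge0}t_j$.
Then $g_0=1$ and $g_1=-2^{-\gamma}$. The following facts are classical
\cite{Kaluza,CNW}.

\begin{lemma}\label{kal}
We have $-g_n\asymp n^{-\gamma}$ for $n\ge1$. The sums $g_0+\dots+g_n$ decrease
to $1/\zeta$.
\end{lemma}

\bp
For $n\ge1$ we have $t_n=-\sum_{j=1}^ng_jt_{n-j}$. Therefore
\[
g_{n+1}t_n=\sum_{j=1}^ng_j\,(t_{n+1}t_{n-j}-t_nt_{n+1-j}) .
\]
The brackets are positive because $t_{j+1}/t_j$ increases. By induction $g_n<0$,
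and then $|g_n|\le t_n$. Thus $\|T^{-1}\|\le1$ and $\sum g_n=1/\zeta$. Since
$\partial T\approx\mathbf 1\mathbf 1^{\top}$, Lemma~\ref{leib} gives
$n^\gamma g_n\to-\zeta^{-2}$.
\ep

\subsection{Controlled equations}

Let $0<\delta<1/125$ be a small number that depends only on $\gamma$. It is fixed
in Sec.~4. Put
\[
\varepsilon=\delta^3,\qquad \mu=\ln\frac1{5\delta},\qquad
\omega_*=2^{\gamma+1}+2\zeta,\qquad J=[\delta/2,\omega_*].
\]
A {\it control} is a sequence $\omega=(\omega_1,\omega_2,\dots)$ in $J$. We
always set $\omega_0=1$. Two controls $\omega,\hat\omega$ {\it agree before} $t$
if $\omega_n=\hat\omega_n$ for $n<t$. We write $\hat X=X(\hat\omega)$ and
$\Delta X=X(\hat\omega)-X(\omega)$. Continuity in $\omega$ is not assumed.

For a family $X(\omega)$, the inequality $\tn X\le\theta$ means that
$\|X(\omega)\|\le\theta$ and that
\[
|\Delta X_{nm}|\le\theta\,\varepsilon^{t-n}\jb{n-m}^{-\gamma}\qquad(n<t)
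\]
whenever the controls agree before $t$.

A family of vectors or matrices is {\it quasilocal} if, for controls that agree
before $t$, the differences in row $n$ tend to zero uniformly as $t-n\to\infty$.
For bounded vectors and matrices of bounded norm, this property passes to
products, transposes and inverses of bounded norm. This follows from
$\sum\jb n^{-\gamma}<\infty$ and $\Delta(X^{-1})=-X^{-1}(\Delta X)\hat X^{-1}$.

We say that $X$ has a {\it $\theta$-tail} if $\partial X\approx\varphi\psi^\top$,
where $\varphi(\omega),\psi(\omega)$ are quasilocal vectors whose entries lie in
$[1-\theta,1+\theta]$.

Two kinds of Hessenberg families will be used. A {\it controlled family} has
indices $n,m\ge1$, an $\varepsilon$-tail, and the form
\be\label{cf}
H(\omega)=T+\sum_{n\ge1}\omega_ne_ne_{n+1}^\top+E(\omega),\qquad\tn E\le\varepsilon .
\ee
A {\it nearly triangular family} has indices $i,l\ge0$, a $\theta$-tail, nonzero
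entries $Q_{i,i+1}$, and the form
\be\label{nt}
Q(\omega)=T_0+{\rm diag}(\omega_0,\omega_1,\dots)+F(\omega),\qquad\tn F\le\theta .
\ee
Here $(T_0)_{il}=(i-l)^{-\gamma}$ for $l<i$, and the other entries of $T_0$
vanish. The number $\theta=\theta(\gamma,\delta)<\delta$ is fixed by the next
lemma.

\begin{lemma}\label{elim}
If $\theta$ is small enough, every nearly triangular family factors as $Q=RU$,
where $R$ is lower triangular and
\[
(Uv)_l=v_l+\tau_lv_{l+1},\qquad \tau_l=\frac{Q_{l,l+1}}{R_{ll}},\qquad
\frac\delta4\le R_{ll}\le2\omega_*,\qquad|\tau_l|\le\tfrac12e^{-2\mu}.
\]
The matrices $H'_{nm}=R_{n,m-1}$ $(n,m\ge1)$ form a controlled family.
\end{lemma}

\bp
Here the constants may depend on $\delta$. The factorization is given by the
recursion $R_{i0}=Q_{i0}$, $R_{il}=Q_{il}-\tau_{l-1}R_{i,l-1}$. Suppose that
$|\tau_r|\le4\theta/\delta$ for $r<l$. Then $|R_{l,l-1}|\le4$ and
$|R_{ll}-\omega_l|\le\theta+16\theta/\delta\le\delta/4$. So
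$|\tau_l|\le4\theta/\delta$. Consequently $\|U^{-1}-{\rm Id}\|\le C\theta$ and
$\|R-Q\|\le C\theta$.

Let two controls agree before $t$, and let $D$ be the maximum of
$\varepsilon^{i-t}\jb{i-l}^\gamma|\Delta R_{il}|$ over $l\le i<t$. For $i<t$ we
have $|\Delta\tau_i|\le C\theta(1+D)\varepsilon^{t-i}$. Since $R$ is lower
triangular, the identity $\Delta R=(\Delta Q-R\,\Delta U)\hat U^{-1}$ gives
$D\le C\theta(1+D)$. Hence $D=O(\theta)$.

Finally, $\partial(U^{-1})=0$, and Lemma~\ref{leib} gives
$\partial R\approx\varphi\,(\psi^\top U^{-1})$. Thus $H'$ has the form (\ref{cf})
with $\tn E\le C\theta$ and a $C\theta$-tail. It remains to take $\theta$ small.
\ep

\subsection{Transfer of modes}

For an integer $M\ge4$, put $c_i=(i+1)M$, $i\ge0$. We say that a Hessenberg
matrix $H$ {\it reduces to $Q$ with step $M$} if there are a linear map
$\mathcal L$ of sequences and a constant $C$ with these properties.
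\begin{itemize}
\item[(R1)] $[\mathcal Lv]_{c_i}\le C[v]_i$ for all $v$ and $i$.
\item[(R2)] If $v$ is a mode of $Q$, then $\mathcal Lv$ is a mode of $H$, and
$|v_i|\le C[\mathcal Lv]_{c_i+1}$ for large $i$.
\item[(R3)] If $Hu$ is bounded, there is $v$ such that $Qv$ and $u-\mathcal Lv$
are bounded.
\end{itemize}

\begin{lemma}\label{lift}
Let $Q$, $\tau_l$, $H'$ be as in Lemma~\ref{elim}, for one control. Let $H$
reduce to $Q$ with step $M$, and let
$e^{-2M\lambda_0}\le|\tau_l|\le e^{-M\lambda_0}$ for all $l$, with $\lambda_0>0$.
Then $H$ has a mode $\xi^0$ of class $\lambda_0$. Each mode of $H'$ of class
$\lambda\le\mu$ yields a mode of $H$ of class $\lambda/M$. A complete set of such
modes of $H'$ yields, together with $\xi^0$, a complete set for $H$.
\end{lemma}

\bp
By (R1) and (R2), $\mathcal L$ sends a mode of $Q$ of class $\lambda$ to a mode
of $H$ of class $\lambda/M$. The kernel of $U$ is spanned by a sequence $v^0$
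with $v^0_{l+1}=-v^0_l/\tau_l$. It is a mode of $Q$ of class $M\lambda_0$. Put
$\xi^0=\mathcal Lv^0$.

Let $u'$ be a mode of $H'$ of class $\lambda\le\mu$, and put $w_l=u'_{l+1}$. The
series
\[
v_l=\sum_{r\ge0}(-1)^r\tau_l\cdots\tau_{l+r-1}\,w_{l+r}
\]
converges because $|\tau_l|e^{2\mu}\le1/2$. It solves $Uv=w$, and
$(Qv)_n=(H'u')_n$ for $n\ge1$. For large $l$ we have $[v]_l\le C[w]_l$ and
$[w]_l\le2[v]_{l+1}$. So $v$ is a mode of $Q$ of class $\lambda$.

Now let $Hu$ be bounded, and take $v$ from (R3). The sequence $u'_m=(Uv)_{m-1}$
has $H'u'$ bounded. By completeness for $H'$, we can subtract from $v$ a
combination of the modes just constructed so that $Uv$ becomes bounded. Since $U$
is invertible on bounded sequences, the remainder is a multiple of $v^0$ plus a
bounded sequence. By (R1), $\mathcal L$ preserves boundedness.
\ep

\section{Renormalization of the memory}

In this section we show that a controlled family contains a new one on a longer
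time scale.

\begin{theorem}\label{ren}
Let $\delta$ be small enough, depending only on $\gamma$. For every controlled
family $H$ there are an integer $M\ge4$, a map $\Pi$ from controls to controls,
and a nearly triangular family $Q$, such that $H(\Pi\omega')$ reduces to
$Q(\omega')$ with step $M$, and
\be\label{taub}
e^{-2M\mu}\le|\tau_l|\le e^{-M\mu}.
\ee
If two controls agree before $t\ge1$, their images under $\Pi$ agree before
$(t+1)M$.
\end{theorem}

\bp
The constants in $C$, $O$ and $\asymp$ depend only on $\gamma$.

{\it Step 1. Reduction.}
Call $\omega$ admissible if $\omega_{c_i}\in[2^{\gamma-1},2^{\gamma+1}]$ for all
$i\ge0$, and $\omega_n\in[\delta/2,2\delta]$ for the other $n\ge1$. The default
values are $2^\gamma$ and $\delta$, respectively. Below, $H$ is evaluated only at
admissible controls.

Put $b_i=H_{c_i,c_i+1}$, and let $B$ be $H$ with these entries replaced by zero.
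Then $\|B-T\|\le C\delta$. So $G=B^{-1}$ exists and
\be\label{GT}
\|G-T^{-1}\|\le C\delta .
\ee
Both $B$ and $G$ are block lower triangular, with blocks that end at the indices
$c_i$. Define
\[
Q^\circ_{ii}=b_i^{-1}+G_{c_i+1,c_i},\qquad
Q^\circ_{il}=G_{c_i+1,c_l}\quad(l\ne i),\qquad
\mathcal Lv=-\sum_lv_l\,Ge_{c_l}.
\]
The matrix $Q^\circ$ is Hessenberg, and (R1) holds. Property (R2) follows from
\[
H\mathcal Lv=-\sum_ib_i(Q^\circ v)_i\,e_{c_i},\qquad
(\mathcal Lv)_{c_i+1}=v_i/b_i-(Q^\circ v)_i .
\]
If $Hu=f$ and $v_i=b_iu_{c_i+1}$, then $u=\mathcal Lv+Gf$ and
$(Q^\circ v)_i=(Gf)_{c_i+1}$. This gives (R3). So $H$ reduces to $Q^\circ$.

{\it Step 2. Entries below the diagonal.}
We have $\partial B=\partial H\approx\varphi\psi^\top$. Put
$\Phi_i=(G\varphi)_{c_i+1}$ and $\Psi_i=(\psi^\top G)_{c_i}$. By (\ref{GT}) and
Lemma~\ref{kal}, these numbers lie in $[1/(2\zeta),2]$. Apply Lemma~\ref{leib},
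with $M$ counted among the parameters of the family. We get
\be\label{far}
Q^\circ_{il}=-\frac{\Phi_i\Psi_l+o(1)}{M^\gamma(i-l)^\gamma}\qquad(l<i),
\ee
uniformly as $M(i-l)\to\infty$. The vectors $G\varphi$ and $G^\top\psi$ are
quasilocal, uniformly in $M$. So we can fix $L\ge1$, independent of $M$, such
that
\be\label{L}
|\hat\Phi_i/\Phi_i-1|+|\hat\Psi_i/\Psi_i-1|\le2^{-\gamma-2}\theta
\ee
for controls that agree before $c_i+L$. We take $M>L$.

{\it Step 3. Influence of one control.}
Fix $i$, and write $c=c_i$, $D=Q^\circ_{ii}$ and $r_n=G_{c+1,n}$. By (\ref{GT})
and Lemma~\ref{kal},
\be\label{col}
-G_{m,c}\asymp(m-c)^{-\gamma}\qquad(m>c).
\ee
Also $|r_n|\le C$, $r_{c+1}=1+O(\delta)$, and $r_n=0$ for $n>c+M$. We claim that
\be\label{row}
\delta/4\le|r_{n+1}/r_n|\le4\delta\qquad(c<n<c+M).
\ee
Indeed, $GB={\rm Id}$ gives
\[
r_{m-1}B_{m-1,m}=-\sum_{n=m}^{c+M}r_nB_{nm}\qquad(c+2\le m\le c+M).
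\]
Since $r_{c+1}\ne0$, this forces $r_{c+M}\ne0$. If (\ref{row}) holds for
$n\ge m$, the sum equals $r_m(1+O(\delta))$, and (\ref{row}) follows for
$n=m-1$. Downward induction proves the claim.

Put $\Lambda_t=|r_t|(t-c)^{-\gamma}$ for $c<t\le c+M$. Let $\omega$ and
$\hat\omega$ differ only at an index $t$ with $c<t<c+M$. We claim that
\be\label{infl}
\Delta D=-r_t\,\hat G_{t+1,c}\,\Delta\omega_t+O(\varepsilon\Lambda_t).
\ee
To see this, use $\Delta G=-G(\Delta B)\hat G$. The entry $\Delta\omega_t$ of
$\Delta B$ gives the main term. By (\ref{cf}),
\[
|\Delta E_{nm}|\le2\varepsilon^{1+(t-n)_+}\jb{n-m}^{-\gamma}.
\]
So the rest, including $\Delta(b_i^{-1})$, is at most
\[
C\varepsilon^{1+t-c}+C\sum_n|r_n|\,\varepsilon^{1+(t-n)_+}\jb{n-c}^{-\gamma}.
\]
For $n\ge t$ we have $|r_n|\le(4\delta)^{n-t}|r_t|$. For $n=t-s<t$ we have
$|r_n|\le C(4/\delta)^s|r_t|$ and
$\jb{n-c}^{-\gamma}\le\jb s^\gamma(t-c)^{-\gamma}$. Also
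$|r_t|\ge\frac12(\delta/4)^{t-c}$. Since $4\varepsilon/\delta=4\delta^2$, these
bounds prove (\ref{infl}).

Suppose that $|\Delta\omega_t|\ge\delta/2$. By (\ref{col}) and (\ref{infl}),
$\Delta D$ has the sign of $r_t\Delta\omega_t$, and
$|\Delta D|\asymp\delta\Lambda_t$. Exchanging $\omega$ and $\hat\omega$ gives
\be\label{comp}
\hat\Lambda_t\asymp\Lambda_t .
\ee
Any two values of $\omega_t$ can be joined by at most three such changes, through
the endpoints $\delta/2$ and $2\delta$. So (\ref{comp}) holds for every
$\Delta\omega_t$.

{\it Step 4. Influence of later blocks.}
Let the controls agree before $c_t$, where $t>i$. In the formula for $\Delta G$,
only the rows $n=c_{i+1}-s$, $s\ge0$, of $\Delta B$ contribute to row $i$ of
$Q^\circ$. In these rows $|\Delta B_{nm}|\le|\Delta E_{nm}|$, and
\[
|r_n|\le C(4\delta)^{M-1-s},\qquad
\jb{n-c_l}^{-\gamma}\le C\jb s^\gamma\jb{i-l}^{-\gamma}.
\]
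Also $|\Delta(b_i^{-1})|\le C\varepsilon^{M(t-i)}$. Summation over $s$ gives
\be\label{late}
|\Delta Q^\circ_{il}|\le C(4\delta)^{M-1}\varepsilon^{M(t-i-1)}\jb{i-l}^{-\gamma}.
\ee

{\it Step 5. Tuning the diagonal.}
Given $\omega'$, we choose the entries of $\omega=\Pi\omega'$ one after another,
by a fixed rule. Entries not yet chosen have their default values. Suppose that
all entries before $c=c_i$ have been chosen.

By (\ref{GT}), $D=1/\omega_c-2^{-\gamma}+O(\delta)$. Move $\omega_c$ through its
range in steps of size at most $\varepsilon$. Then $D$ changes sign, and each
step changes it by $O(\varepsilon)$. Since $\Lambda_{c+1}=1+O(\delta)$, some
choice gives $|D|\le\frac12\delta^{3/2}\Lambda_{c+1}$.

Next let $c<t<c+M$. Suppose that $\omega_t$ is still to be chosen, and that a
target value $y$ satisfies
\be\label{inv}
|D-y|\le\delta^{3/2}\Lambda_t .
\ee
By Step 3, $y$ lies between the values of $D$ at $\omega_t=\delta/2$ and at
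$\omega_t=2\delta$. Move $\omega_t$ between these points in steps of size at most
$\varepsilon$. By (\ref{infl}) and (\ref{comp}), each step changes $D$ by
$O(\varepsilon\Lambda_t)$. By (\ref{row}) and (\ref{comp}),
$\Lambda_t\le C\delta^{-1}\hat\Lambda_{t+1}$. So some choice $\hat\omega_t$ gives
\be\label{inv2}
|\hat D-y|\le C\delta^2\hat\Lambda_{t+1}\le\tfrac12\delta^{3/2}\hat\Lambda_{t+1}.
\ee
Thus (\ref{inv}) holds at $t+1$ with a factor $1/2$ to spare. We now fix
$\delta$.

For $t<c+L$ we use the target $y=0$. Then we record the current values of
$\Phi_i,\Psi_i$ and call them $\tilde\Phi_i,\tilde\Psi_i$. They depend only on
the entries of $\omega'$ before $i$. For $c+L\le t<c+M$ we use the target
\[
y_i=-M^{-\gamma}\,\tilde\Phi_i\tilde\Psi_i\,\omega'_i .
\]
For large $M$ this change of target preserves (\ref{inv}), because
$\Lambda_{c+L}\ge\frac12(\delta/4)^LL^{-\gamma}$ and $L$ does not depend on $M$.
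By (\ref{inv2}), (\ref{row}) and (\ref{late}), the final control satisfies
\be\label{diag}
|Q^\circ_{ii}-y_i|\le C(4\delta)^{M-1}.
\ee
The stated property of $\Pi$ holds by construction.

{\it Step 6. The new family.}
Put
\[
Q_{il}(\omega')=-\frac{M^\gamma\,Q^\circ_{il}(\Pi\omega')}{\tilde\Phi_i\tilde\Psi_l}.
\]
This scaling of rows and columns preserves the reduction. Take $M$ large. Then
$\|F\|\le\theta$ in (\ref{nt}): below the diagonal by (\ref{far}) and (\ref{L}),
on it by (\ref{diag}), and above it by (\ref{row}), since
$Q^\circ_{i,i+1}=r_{c+M}\ne0$.

If two controls $\omega'$ agree before $t$, they have the same
$\tilde\Phi_l,\tilde\Psi_l$ for $l\le t$. So (\ref{late}) gives $\tn F\le\theta$.
By (\ref{far}) and (\ref{L}), the quasilocal vectors $\Phi_i/\tilde\Phi_i$ and
$\Psi_l/\tilde\Psi_l$ form a $\theta$-tail. Finally, (\ref{row}) and
Lemma~\ref{elim} give $(\delta/5)^M\le|\tau_l|\le(5\delta)^M$ for large $M$. This
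implies (\ref{taub}), because $\delta<1/125$.
\ep

\section{Critical kicks and unstable modes of the fractional map}

\subsection{Orbits with prescribed critical kicks}

We now realize a nearly triangular family along orbits of (\ref{main}). Every
$N$-th kick will occur near a maximum of the sine. The shift $x_n\to x_n+\pi$
changes only $f_n$ and the sign of $\kappa$, so we assume $\kappa>0$. Put
$\ell=\lfloor\kappa/7\rfloor$.

\begin{theorem}\label{base}
Let (\ref{tail}) hold and let $0<\eta<1$. There are $N\ge7$ and $\kappa_0$ such
that, for $\kappa\ge\kappa_0$ and any $f_n$, each interval of length $\eta$
contains initial values $x_1=s(\sigma,\omega)$, indexed by
$\sigma\in\{1,\dots,\ell\}^{\mathbb N}$ and by controls $\omega$, with these
properties.

(i) For fixed $\sigma$, the matrices $\mathcal H$ reduce with step $N$ to a nearly
triangular family $Q(\omega)$, and $\kappa^{-4N/3}\le|\tau_l|\le\kappa^{-2N/3}$.

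(ii) For any function $\omega(\sigma)$, the set of all points
$s(\sigma,\omega(\sigma))$ has Hausdorff dimension at least $1-\eta$.
\end{theorem}

\bp
Put $A=1+\sum|a_j|$, and let $j_0$ be the first index $j\ge1$ with $a_j\ne0$. Fix
$N\ge j_0+6$ so large that $(j_0+3)/N<\eta$ and
\be\label{N}
|a_\infty^{-1}N^\gamma a_{Nd}-d^{-\gamma}|\le\tfrac12\theta\jb d^{-\gamma}\qquad(d\ge1).
\ee
Put $c_i=(i+1)N$. Fix a finite set $J_0\subset J$ such that each $\omega_i$ can be
rounded to a point $\bar\omega_i\in J_0$ with error at most $\theta/4$. In this
proof $\kappa$ is large, and the constants depend only on the kernel and on
$\eta$.

{\it Step 1. Regular kicks.}
We construct nested closed intervals of values $s=x_1$. A prime denotes $d/ds$.
Eq.~(\ref{main}) gives
\be\label{der}
|x'_{n+1}-\kappa\cos(x_n)\,x'_n|\le A[x']_n,\qquad 1\le[x']_n\le(\kappa+A)^{n-1}.
\ee
The intervals $[2\pi r-1,2\pi r+1]$, $r\in\mathbb Z$, are called standard. An
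interval $I$ is {\it regular at time} $n$ if $|x_n'|=[x']_n$ on $I$ and $x_n(I)$
is standard.

On such an interval $|x'_{n+1}|\ge(\kappa/2)[x']_n$, since $\cos1>1/2$. So
$x_{n+1}(I)$ has length at least $\kappa$ and contains at least $\ell$ standard
intervals. Their preimages are regular at time $n+1$. On each of them
$x_1,\dots,x_n$ vary by at most $4/\kappa$.

More generally, suppose that $|x_n'|=[x']_n$ on $I$ and that the length of
$x_n(I)$ is at least a positive constant. Pass to a subinterval on which this
length and $|\cos x_n|$ are both bounded below. By (\ref{der}), it contains an
interval that is regular at time $n+1$. In particular, the given interval of
length $\eta$ contains one that is regular at time $2$, and then one that is
regular at time $3$.

{\it Step 2. Critical kicks.}
Let $c=c_i$, and suppose that we have an interval regular at time $c-N+3$. At each
of the times $c-N+4,\dots,c-j_0$, the next unused entry of $\sigma$ selects one
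of $\ell$ standard intervals. After these $N-j_0-3\ge3$ free steps we have an
interval $I$ that is regular at time $c-j_0$. Put
\[
Y=\bigl\{y:\ |y-\pi/2|\le1,\quad
|a_\infty^{-1}N^\gamma(a_0-\kappa\cos y)-\bar\omega_i|\le\theta/4\bigr\}.
\]
This is an interval of length $\asymp1/\kappa$ that lies within $O(1/\kappa)$ of
$\pi/2$. Continue with regular steps up to time $c-1$. Then take a subinterval
$I'$ with $x_c(I')=Y+2\pi r$ for an integer $r$. On every such $I'$,
Eq.~(\ref{main}) gives
\[
x_{c+1}={\rm const}-2\pi a_0r-a_{j_0}x_{c-j_0}+O(1/\kappa),
\]
where the constant depends only on $I$.

There are two choices of $I'$ for which the values of $x_{c+1}$ differ, modulo
$\pi$, by at least a positive constant. If $2a_0\notin\mathbb Z$, take two
consecutive values of $r$ after the same regular steps. Then $x_{c-j_0}$ changes
only by $O(1/\kappa)$. If $2a_0\in\mathbb Z$, the term with $r$ vanishes modulo
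$\pi$. By Step 1, $x_{c-j_0}(I')$ can be placed within $O(1/\kappa)$ of any point
of its standard interval, and $a_{j_0}\ne0$. In both cases one of the two choices
has $|\cos x_{c+1}|$ bounded below. We keep it.

On $I'$ we have $x'_{c+1}=(\kappa\cos x_c-a_0+O(1/\kappa))\,x'_c$. So
$|x'_{c+1}|\asymp|x'_c|$ by the definition of $Y$. Then (\ref{der}) gives
\[
|x'_{c+2}|=[x']_{c+2}\asymp\kappa|x'_c| .
\]
Hence the length of $x_{c+2}(I')$ is bounded below. Step 1 gives an interval
regular at time $c+3$, and the construction repeats.

All choices other than the free ones are made by a fixed rule from the current
interval and $\bar\omega_i$. The nested intervals shrink to a point
$s(\sigma,\omega)$. On its orbit, $|\cos x_n|$ is at least a positive constant
for all $n$ other than the $c_i$.

{\it Step 3. Reduction.}
Delete the rows and columns $c_i$ from $\mathcal H$. What remains is
$-{\rm diag}(\kappa\cos x_n)$ plus a matrix of bounded norm, and it is block
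lower triangular. Let $P$ be its inverse, extended by zero. Then
$\|P\|=O(1/\kappa)$. Define
\[
Q_{il}=a_\infty^{-1}N^\gamma(\mathcal H-\mathcal HP\mathcal H)_{c_i,c_l},\qquad
\mathcal Lv=({\rm Id}-P\mathcal H)\sum_lv_le_{c_l}.
\]
The block structure of $P$ gives (R1). We have $(\mathcal Lv)_{c_i}=v_i$. The
sequence $\mathcal H\mathcal Lv$ equals $a_\infty N^{-\gamma}(Qv)_i$ at $c_i$ and
vanishes elsewhere. This gives (R2). If $\mathcal Hu=f$ and $v_i=u_{c_i}$, then
$u=\mathcal Lv+Pf$. This gives (R3).

The matrix $Q$ is Hessenberg, and
$Q_{i,i+1}=-a_\infty^{-1}N^\gamma P_{c_i+1,c_{i+1}-1}$. By Cramer's rule, this
entry of $P$ is $\pm1$ divided by the determinant of the block between $c_i$ and
$c_{i+1}$. So $|Q_{i,i+1}|\asymp\kappa^{1-N}$.

In $(\mathcal HP\mathcal H)_{c_i,c_l}$ the outer factors contribute only
off-diagonal entries. So this part of $Q$ has norm $O(1/\kappa)$. With (\ref{N})
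and the definition of $Y$, we get $\|F\|\le\theta$ in (\ref{nt}).

Let two controls agree before $t$. Their initial values lie in one interval that
is regular at time $c_t-j_0$. In each cycle the free steps multiply $[x']$ by at
least $(\kappa/2)^3\ge\kappa^2$. Hence $|\Delta x_n|\le2\kappa^{-2(t-l)}$ for
$n\le c_l$, $l<t$, and
\[
|\Delta\mathcal H_{nn}|\le2\kappa^{1-2(t-l)}\qquad(n\le c_l,\ l\le t),
\]
the case $l=t$ being trivial. Row $i$ of $Q$ involves $\mathcal H_{nn}$ only for
$n<c_{i+1}$. From $\Delta P=-P(\Delta\mathcal H)\hat P$ we get
\[
|\Delta Q_{il}|\le C\kappa^{1-2(t-i)}\jb{i-l}^{-\gamma}\qquad(i<t).
\]
So $\tn F\le\theta$ for large $\kappa$.

By (\ref{tail}), $\partial\mathcal H\approx a_\infty\mathbf 1\mathbf 1^\top$.
Lemma~\ref{leib}, whose proof holds for any set of integer indices, gives
$\partial P\approx-P(\partial\mathcal H)P$ and
\[
\partial(\mathcal H-\mathcal HP\mathcal H)\approx
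a_\infty({\rm Id}-\mathcal HP)\mathbf 1\,\mathbf 1^\top({\rm Id}-P\mathcal H).
\]
At the indices $c_i$ the two vectors are $1+O(1/\kappa)$. They are quasilocal by
the bound on $\Delta\mathcal H$. So $Q$ is nearly triangular. Lemma~\ref{elim}
gives $|\tau_l|\asymp\kappa^{1-N}$, and (i) follows.

{\it Step 4. Dimension.}
Give the sequences $\sigma$ the uniform product measure. Let $V$ be an interval
with $(\kappa+A)^{-(i+1)N}\le|V|<(\kappa+A)^{-iN}$. By (\ref{der}), each $x_n$
with $n\le iN$ varies by less than $1$ on $V$. So two of our points in $V$ with
the same $\bar\omega_0,\dots,\bar\omega_{i-1}$ have the same free choices up to
time $iN$. Therefore the set $\{\sigma:s(\sigma,\omega(\sigma))\in V\}$ has outer
measure at most
\[
|J_0|^i\,\ell^{-i(N-j_0-3)}\le(\kappa+A)^{Nd}\,|V|^d,\qquad
d=\frac{(N-j_0-3)\ln\ell-\ln|J_0|}{N\ln(\kappa+A)} .
\]
Hence $\sum|V|^d\ge(\kappa+A)^{-Nd}$ for every cover of our set by short
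intervals, and its dimension is at least $d$. As $\kappa\to\infty$, we have
$d\to1-(j_0+3)/N>1-\eta$.
\ep

\subsection{Any number of positive exponents}

{\bf Proof of Theorem \ref{hyper}.}
Fix $\sigma$. Theorem~\ref{base} and Lemma~\ref{elim} give a controlled family
$H^{(1)}$. Repeated use of Theorem~\ref{ren} and Lemma~\ref{elim} gives
controlled families $H^{(2)},H^{(3)},\dots$, with steps $M_j\ge4$ and maps
$\Pi_j$. We need controls $\omega^{(j)}$ such that
$\omega^{(j)}=\Pi_j\omega^{(j+1)}$.

Let $k$ be finite. Take $\omega^{(k)}=(\omega_*,\omega_*,\dots)$. This determines
$\omega^{(k-1)},\dots,\omega^{(1)}$. If $H^{(k)}(\omega^{(k)})u=f$, then
\[
(\omega_*-\varepsilon)|u_{n+1}|\le|f_n|+(1+\varepsilon)\zeta\,[u]_n .
\]
Since $(1+\varepsilon)\zeta<\omega_*-\varepsilon$, a bounded $f$ gives a bounded
$u$. So the empty set of modes is complete for $H^{(k)}(\omega^{(k)})$.

Apply Lemma~\ref{lift} $k-1$ times with $\lambda_0=\mu$, and once more with
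$\lambda_0=\frac23\ln\kappa$. Each application adds one mode. For the orbit of
$s(\sigma,\omega^{(1)})$ we obtain a complete set of $k$ modes, of classes
\[
\lambda_1=\tfrac23\ln\kappa,\qquad\lambda_2=\frac\mu N,\qquad
\lambda_j=\frac{\mu}{NM_1\cdots M_{j-2}}\quad(j\ge3).
\]
For large $\kappa$ they satisfy $\lambda_{j+1}\le\lambda_j/4$.

Let $k=\infty$. By the last statement of Theorem~\ref{ren}, each entry of
$\Pi_j\Pi_{j+1}\cdots\Pi_r\omega$ is independent of $\omega$ and $r$ once $r$ is
large. These entries define a control $\omega^{(j)}$, and
$\omega^{(j)}=\Pi_j\omega^{(j+1)}$ for all $j$. By Lemma~\ref{lift}, each
$H^{(j)}(\omega^{(j)})$ has a mode of class $\mu$, which yields a mode of
$\mathcal H$ of class $\lambda_{j+1}$. The mode of class $\lambda_1$ is obtained
as before.

In both cases let $S_k$ consist of the points $s(\sigma,\omega^{(1)})$ for all
$\sigma$. Its dimension is at least $1-\eta$ by Theorem~\ref{base}(ii).
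\ep

\section{Attractor of the fractional Zaslavsky map}

Let $h=0$ in (\ref{map}). Put $d=1$ for $\rho<1$ and $d=2$ for $\rho=1$, and
define $\chi_j$ by
\[
\sum_{j\ge0}\chi_jz^j=(1-z)^d/a(z).
\]
The transfer theorem gives $\chi_j=O(j^{\nu-2})$, so $\chi$ is summable. With
$\nabla x_n=x_n-x_{n-1}$, Eq.~(\ref{gf}) becomes
\[
\nabla^dx_{n+1}=\chi_nx_1+\kappa\sum_{j=0}^{n-1}\chi_j\sin x_{n-j}.
\]
Thus all limits of the shifted phases of an orbit satisfy the autonomous equation
\be\label{aut}
\nabla^dx_{n+1}=\kappa\sum_{j\ge0}\chi_j\sin x_{n-j}\pmod{2\pi}.
\ee
It defines a continuous map on the compact space of histories $(x_n)_{n\le0}$,
$x_n\in\mathbb R/2\pi\mathbb Z$, with the product topology. The global attractor
$\mathcal A$ is the intersection of the images of all iterates. It consists of
the histories that satisfy (\ref{aut}) for all $n<0$. For $\nu=1$ and $0<\rho<1$
it is homeomorphic to the global attractor of the Zaslavsky map on the cylinder.
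For $\nu=\rho=1$ it is the two-dimensional torus.

\begin{theorem}\label{attr}
Let $0<\nu<1$. For all sufficiently large $|K|$, the attractor $\mathcal A$
contains a homeomorphic image of a $k$-dimensional ball for every $k$. Hence it
has infinite topological dimension, and it cannot be embedded in a
finite-dimensional manifold.
\end{theorem}

\bp
Take an orbit with $x_1\in S_k$, $k<\infty$. For bounded $f$, solve
$\mathcal Hu=f$ with $u_1=0$. Subtract the unique combination of
$\xi^1,\dots,\xi^k$ that makes the result bounded. This defines a linear operator
$\mathcal S$ on $\ell^\infty$, with $(\mathcal H\mathcal Sf)_n=f_n$ for all $n$
beyond a fixed index. Its graph is closed, because the span of the modes is
finite-dimensional and contains no nonzero bounded sequence. So $\mathcal S$ is
bounded.

All limits below are taken as $r\to\infty$ along one free ultrafilter. The
history $\bar x_n=\lim x_{n+r}$ (mod $2\pi$) belongs to $\mathcal A$. For bounded
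$(y_n)_{n\le0}$ put
\[
\mathcal N(y)_n=y_{n+1}+\sum_{j\ge0}a_jy_{n-j}
-\kappa\bigl(\sin(\bar x_n+y_n)-\sin\bar x_n\bigr)\qquad(n<0).
\]
This is a smooth map between spaces of bounded sequences, and $\mathcal N(0)=0$.
If $\mathcal N(y)=0$, convolution with $\chi$ shows that
$\bar x+y\in\mathcal A$.

Given a bounded $(f_n)_{n<0}$, put $f^r_n=f_{n-r}$ for $1\le n<r$, and $f_n^r=0$
for $n\ge r$. Since $\sum|a_j|<\infty$, the formula
$u_n=\lim(\mathcal Sf^r)_{n+r}$ defines a bounded linear right inverse of the
derivative $\mathcal N'(0)$.

The kernel of $\mathcal N'(0)$ contains the sequences
$\bar\xi^j_n=\lim\xi^j_{n+r}/[\xi^j]_r$. By (\ref{class}), the maximum that
defines $[\xi^j]_n$ is attained within a bounded distance of $n$. So both bounds
pass to the limit:
\[
C^{-1}e^{-2\lambda_j|n|}\le\sup_{m\le n}|\bar\xi^j_m|\le Ce^{-\lambda_j|n|}
\qquad(n\le0).
\]
Since $2\lambda_{j+1}<\lambda_j$, these $k$ sequences are linearly independent.

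By the implicit function theorem, the zero set of $\mathcal N$ near $0$ is a
manifold tangent to the kernel. It contains a closed $k$-dimensional ball on
which $\sup|y_n|<\pi$. On this ball the map $y\mapsto\bar x+y\in\mathcal A$ is
continuous and injective, so it is an embedding.
\ep

\section{Conclusion}

A derivative of non-integer order changes the type of chaos of the strongly
kicked rotator. With integer order there is at most one unstable direction. With
any non-integer order considered here, however close to an integer, and
sufficiently strong kicks, orbits with $1,2,\dots$ and infinitely many unstable
directions coexist. The global attractor has infinite topological dimension, so
no finite-dimensional map reproduces its dynamics. This gives a precise meaning
to the new type of attractors proposed in \cite{T,TE}. The memory is treated
exactly, and Theorem~\ref{hyper} uses only its power-law tail (\ref{tail}).

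The threshold $\kappa_0$ is not computed. The periodicity of the kick is used in
Theorem~\ref{base}, so the fractional H\'enon maps are not covered, although
Secs.~3 and 4 do not depend on the form of the kick. The sets $S_k$ have
dimension close to one, but we make no claim about Lebesgue-typical orbits. For
the standard map without memory, positive metric entropy at large amplitude is
the subject of the recent preprints \cite{OAI,Sl}. The corresponding question for
fractional maps is not settled here.

\end{document}
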